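\documentclass[leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\begin{document}

\title[Polish groups and Peano continua]{Realizing Polish groups as fundamental groups of Peano continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Shelah and of Cannon and Conner, a countable group is the fundamental group of a Peano continuum exactly when it is finitely presented. We extend this characterization to uncountable groups, giving the fundamental group its quotient topology. A locally compact group is the fundamental group of a Peano continuum if and only if it is second countable, totally disconnected, and compactly presented. A non-archimedean Polish group with a complete left-invariant metric occurs if and only if it is finitely presented at all scales, a condition introduced here. We also construct a two-dimensional Peano continuum whose fundamental group is the group of all permutations of a countably infinite set.
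\end{abstract}
\maketitle

\section{Introduction}

The fundamental group $\pi_1(X,x_0)$ is the set of path components of the space of based loops, and so it carries a quotient topology. Inversion and all translations are continuous for this topology, although multiplication need not be \cite{BF}. We always give $\pi_1(X,x_0)$ this topology, and an isomorphism with a topological group is required to be a homeomorphism.

Compact metric spaces realize a great many groups. Every countable group occurs as an abstract group \cite{Felt,Virk}. Banakh and Brazas realized the free topological group on any compact metric space \cite{BB}, and Wu realized free groups over analytic equivalence relations \cite{Wu}. All of these constructions depend on a failure of local connectivity.

The situation is much more rigid for a \textit{Peano continuum}, that is, a connected, locally connected, compact metric space. Shelah proved that its fundamental group is finitely generated or has the cardinality of the continuum \cite{Shelah,Paw}, and Cannon and Conner showed that in the first case it is finitely presented \cite{CC}. This determines the countable groups that occur. For uncountable groups there are restrictions on definable quotients \cite{Corson}, and there are examples, such as products of polyhedra and the orbit spaces of Dranishnikov's free actions of profinite groups on Menger compacta \cite{Dr}. We solve the realization problem for all locally compact groups.

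A locally compact group is \textit{compactly presented} if it has a presentation with a compact set of generators and relators of bounded length \cite{CH}.

\begin{theorem}\label{lcthm}
A locally compact Hausdorff group is isomorphic to the fundamental group of a Peano continuum if and only if it is second countable, totally disconnected, and compactly presented. The continuum can be chosen to have dimension at most two.
\end{theorem}

For instance, $SL_n(\QQ_p)$ and the automorphism group of a regular locally finite tree occur, whereas the real line, the circle, and $\QQ_p$ do not. Since $PSL_2(\QQ_p)$ is uncountable and simple, a continuum realizing it has trivial canonical homomorphism to the first shape group. This is a locally connected counterpart of \cite[Theorem 1.5]{BB}.

Theorem \ref{lcthm} follows from a result on Polish groups. Such a group is \textit{non-archimedean} if its open subgroups form a neighborhood base at the identity. We call it \textit{complete} if it has a compatible complete left-invariant metric. Locally compact Polish groups and inverse limits of sequences of countable discrete groups are complete. Without local compactness, finite presentability imposes conditions on arbitrarily small open subgroups as well as on the whole group. We say that a group satisfying these conditions is \textit{finitely presented at all scales} (Definition \ref{fpdef}).

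\begin{theorem}\label{mainthm}
Let $G$ be a non-archimedean Polish group.
\begin{enumerate}
\item If $G$ is isomorphic to the fundamental group of a Peano continuum, then $G$ is finitely presented at all scales.
\item If $G$ is complete and finitely presented at all scales, then $G$ is isomorphic to the fundamental group of a Peano continuum of dimension at most two.
\end{enumerate}
\end{theorem}

The complete groups are singled out by a condition that makes no mention of a topology on $\pi_1$. Call the images of $\pi_1(U,x_0)\to\pi_1(X,x_0)$, for neighborhoods $U$ of $x_0$, the \textit{local subgroups}.

\begin{corollary}\label{indexcor}
The fundamental groups of based Peano continua whose local subgroups have countable index and trivial intersection are precisely the complete non-archimedean Polish groups that are finitely presented at all scales.
\end{corollary}

\begin{corollary}\label{abeliancor}
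An abelian Polish group is isomorphic to the fundamental group of a Peano continuum if and only if it is the inverse limit of a sequence of finitely generated discrete abelian groups.
\end{corollary}

Small loops at a point can be concatenated infinitely often, so one might expect completeness to be necessary in Theorem \ref{mainthm}. Our last result shows that it is not.

\begin{theorem}\label{symthm}
There is a two-dimensional Peano continuum whose fundamental group is isomorphic to the group of all permutations of $\NN$, with the topology of pointwise convergence.
\end{theorem}

We do not obtain a classification covering all Polish groups. Proposition \ref{pettis} gives one general restriction, but we leave the following questions open.

\begin{problem}
Can a non-trivial connected Polish group be the fundamental group of a Peano continuum?
\end{problem}

\begin{problem}
Does Theorem \ref{mainthm}(2) hold without completeness?
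\end{problem}

\section{Open subgroups of fundamental groups}

In this section $(X,x_0)$ is a based Peano continuum and $\Omega X$ is its loop space, which is Polish. We usually omit basepoints, and we write $\gamma^-$ for the reverse of a path $\gamma$. Every point of $X$ has arbitrarily small neighborhoods that are Peano continua, and a connected finite union of Peano continua is a Peano continuum \cite[Chapter 8]{Nadler}.

From \cite{Kechris} we use the Kuratowski--Ulam theorem, the Baire property of analytic sets, and two further facts. If $P$ is a non-meager analytic subset of a Polish group, then $PP^{-1}$ is a neighborhood of $1$ (Pettis). A continuous surjection between Polish spaces has a section whose restriction to some dense $G_\delta$ set is continuous (a consequence of the Jankov--von Neumann theorem).

For a path $\gamma$ starting at $x_0$ and a neighborhood $U$ of its endpoint, set
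\[\pi(\gamma,U)=\{[\gamma\lambda\gamma^-]\mid\lambda\text{ is a loop in }U\text{ based at }\gamma(1)\}.\]
The next lemma and its corollary are standard; compare \cite{BF,FZ}.

\begin{lemma}\label{tube}
Let $\alpha\in\Omega X$, let $0=t_0<\dots<t_k=1$, and let $U_i$ be an open set containing $\alpha[t_{i-1},t_i]$. Put $H_i=\pi(\alpha|_{[0,t_i]},U_i)$. Every element of $H_1\cdots H_k[\alpha]$ has a representative mapping each $[t_{i-1},t_i]$ into $U_i$. Every loop close enough to $\alpha$ represents an element of $H_1\cdots H_k[\alpha]$.
\end{lemma}
\begin{proof}
The elements of $H_1\cdots H_k[\alpha]$ are obtained by inserting into $\alpha$, at each time $t_i$, a loop in $U_i$. This proves the first statement. If $\beta$ is close to $\alpha$, join $\beta(t_i)$ to $\alpha(t_i)$ in $U_i\cap U_{i+1}$ for $0<i<k$. These paths exhibit $[\beta]$ as the result of such insertions.
\end{proof}

\begin{corollary}\label{opencrit}
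A subgroup $H\leq\pi_1(X)$ is open if and only if for every path $\gamma$ from $x_0$ there is a neighborhood $U$ of $\gamma(1)$ with $\pi(\gamma,U)\leq H$.
\end{corollary}
\begin{proof}
Necessity holds because $\gamma\lambda\gamma^-$ approaches a fixed null-homotopic loop as $\lambda$ shrinks. Conversely, compactness gives, for every loop $\alpha$, data as in Lemma \ref{tube} with all $H_i\leq H$.
\end{proof}

\begin{lemma}\label{fg}
If $H\leq\pi_1(X)$ is open, then $\pi_1(X)$ is generated by $H$ and a finite set.
\end{lemma}
\begin{proof}
Choose a finite cover by connected open sets $N_j$, and paths $\gamma_j$ from $x_0$ into $N_j$, such that $\pi(\gamma_j,N_j)\leq H$ and $\gamma_1$ is constant. Choose an open cover by sets $M_j$ with $\overline{M_j}\subseteq N_j$ and $x_0\in M_1$. For $z\in N_j$, let $\gamma_{j,z}$ be $\gamma_j$ followed by a path in $N_j$ to $z$, with $\gamma_{1,x_0}$ constant. If $\alpha$ runs from $z$ to $z'$ in $N_j$, then $[\gamma_{j,z}\alpha\gamma_{j,z'}^-]\in H$.

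By subdivision, every class is a product of such elements and elements $[\gamma_{i,z}\gamma_{j,z}^-]$ with $z\in M_i\cap M_j$. The double coset $H[\gamma_{i,z}\gamma_{j,z}^-]H$ is constant on each component of $N_i\cap N_j$. Only finitely many of these components meet the compact set $\overline{M_i}\cap\overline{M_j}$.
\end{proof}

\begin{proposition}\label{pettis}
Let $\rho:\pi_1(X)\to G$ be a continuous homomorphism onto a Polish group. Then $\rho$ is a quotient map, and $G$ has arbitrarily small neighborhoods of $1$ that are products of finitely many subgroups.
\end{proposition}
\begin{proof}
Since $\Omega X$ is second countable, there is a loop $\alpha$ such that $\rho[O]$ is non-meager for every open neighborhood $O$ of $\alpha$. Hence each $\rho[O]\rho[O]^{-1}$ is a neighborhood of $1$. Suppose $P\subseteq G$ has open preimage in $\Omega X$ and contains $\rho[\beta]$. Continuity of concatenation at $\beta\alpha\alpha^-$ gives $O$ with $\rho[\beta]\rho[O]\rho[O]^{-1}\subseteq P$. Thus $P$ is open.

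Now apply Lemma \ref{tube} to $\alpha$ with sets $U_i$ of small diameter. The set $P=\rho(H_1)\cdots\rho(H_k)$ then lies in a prescribed neighborhood of $1$, and $P\rho[\alpha]$ contains some $\rho[O]$. So $PP^{-1}$ is a neighborhood of the required kind.
\end{proof}

The following argument adapts the category method of \cite{Paw,Corson} to subgroups that need not be normal.

\begin{proposition}\label{baire}
A subgroup $H\leq\pi_1(X)$ of countable index whose preimage in $\Omega X$ is analytic is open.
\end{proposition}
\begin{proof}
Fix a path $\gamma$ from $x_0$ and a decreasing neighborhood base $(U_n)$ at its endpoint. Put $H_n=\pi(\gamma,U_n)$. Choose a countable subgroup $D_n\leq H_n$ that is transitive on the countable orbit $H_nH/H$, and for each $d\in D_n$ choose a loop in $U_n$ that gives $d$. Infinite concatenation defines a continuous map $\prod_nD_n\to\Omega X$, where the factors are discrete. Write $g_n(\mathbf d)\in H_n$ for the class of the tail $d_nd_{n+1}\cdots$.

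The preimage of some left coset of $H$ is comeager in a basic open set, given by fixing $d_1,\dots,d_{n-1}$. So $g_n(\mathbf d)H$ equals one coset $cH$ for comeager many $\mathbf d$ in that set. For $d\in D_n$, replacing $d_n$ by $dd_n$ is a homeomorphism of the set, and it replaces $g_n(\mathbf d)$ by $dg_n(\mathbf d)$. Therefore $D_n$ fixes the point $cH$ of $H_nH/H$. By transitivity the orbit is a single point, so $H_n\leq H$. Apply Corollary \ref{opencrit}.
\end{proof}

We will impose relations by the following operation. Let $(Y,y_0)$ be a Peano continuum of dimension at most one, let $a,b:Y\to X$ be maps, and let $\gamma,\delta$ be paths from $x_0$ to $a(y_0),b(y_0)$. Attach $Y\times[0,1]$ to $X$ by $a$ and $b$. Then attach a disc along $\gamma\cdot(\{y_0\}\times[0,1])\cdot\delta^-$. We say that the resulting space $X'$ is obtained by attaching a \textit{handle}. It is a Peano continuum of dimension at most $\max(2,\dim X)$, and $X\to X'$ is a cofibration.

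\begin{lemma}\label{handle}
The group $\pi_1(X')$ is the quotient of $\pi_1(X)$ by the relations
\[[\gamma\cdot(a\circ\lambda)\cdot\gamma^-]=[\delta\cdot(b\circ\lambda)\cdot\delta^-],\qquad\lambda\in\Omega Y.\]
A continuous homomorphism from $\pi_1(X)$ to a non-archimedean group that respects these relations induces a continuous homomorphism on $\pi_1(X')$.
\end{lemma}
\begin{proof}
The first statement is the van Kampen theorem. By Corollary \ref{opencrit} and continuity of conjugation in the target, continuity may be checked on small loops at each point, using one path to that point. Treat the two attachments in turn. An open subset of the old space extends, along a collar, to an open subset of the new space that strongly deformation retracts onto it. This deals with the old points. Small loops at a point of the open cylinder slide along a fixed path to small loops in $X$. Small loops in the open disc are null-homotopic.
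\end{proof}

In particular, taking $Y$ to be a circle and $b$ constant kills any one prescribed element.

\section{Finite presentation at all scales}

Let $V$ be an open subgroup of $G$ and let $F\subseteq G$ be finite. Write $V\langle F\rangle$ for the free product of $V$ with the free group on symbols $t_f$, $f\in F$. The evaluation map $V\langle F\rangle\to G$ is the inclusion on $V$ and sends $t_f$ to $f$. Elements of its kernel are called \textit{relations}. If $U\leq V$ and $f^{-1}Uf\leq V$ for all $f\in F$, the \textit{$U$-conjugation relations} are
\[t_f^{-1}\,u\,t_f\,(f^{-1}uf)^{-1},\qquad u\in U,\ f\in F.\]
Presentations of this type are used for totally disconnected locally compact groups in \cite{CW}.

\begin{definition}\label{fpdef}
A non-archimedean Polish group $G$ is \textit{finitely presented at all scales} if it has a neighborhood base of open subgroups $G=W_0=W_1\geq W_2\geq\cdots$ with the following property. For each $n\geq1$ there are finite sets $B_n\subseteq F_n\subseteq W_{n-1}$ and an integer $m>n$, with $f^{-1}W_mf\leq W_{n+1}$ for $f\in F_n$, such that:
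\begin{enumerate}
\item $W_n$ is generated by $W_{n+1}\cup B_n$;
\item every relation in $W_{n+1}\langle B_n\rangle$ lies in the normal subgroup of $W_{n+1}\langle F_n\rangle$ generated by the $W_m$-conjugation relations and a fixed finite set of further relations.
\end{enumerate}
\end{definition}

Thus $W_n$ is finitely presented over $W_{n+1}$, except that its relations may be derived in the larger group $W_{n-1}$.

\begin{example}\label{normalex}
Suppose $W_{n+1}$ is normal in $W_n$ with finitely presented quotient. Then (1) and (2) hold for this $n$, with $F_n=B_n$ and $m=n+1$. Indeed, let $B_n$ lift a finite generating set of the quotient, and equate each of finitely many defining relators with its value in $W_{n+1}$. Together with the conjugation relations, this is the usual presentation of an extension. So countable products of finitely presented groups, and the groups $SL_k(\ZZ[[t]])$, are finitely presented at all scales.
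\end{example}

\begin{example}
Let $G=\varprojlim\Phi_k$ be the first shape group of the Hawaiian earring, where $\Phi_k$ is free of rank $k$, and let $N_k=\ker(G\to\Phi_k)$. If (1) held for all $n$, we could choose $N_k\leq W_n\leq N_1$. The image of $W_n$ in $\Phi_{k+1}$ would be finitely generated, have infinite index, and contain a non-trivial normal subgroup. This is impossible in a free group. So $G$ is not finitely presented at all scales, although every $\Phi_k$ is finitely presented.
\end{example}

The main step toward Theorem \ref{mainthm}(1) is to show that the relations of a small open subgroup are carried by a compact space. We use semicoverings \cite{Semi,FZ}. For each open $W\leq\pi_1(X)$ there is a connected space $X_W$ and a local homeomorphism $X_W\to X$, with unique and continuous lifting of paths and homotopies, that maps $\pi_1(X_W)$ isomorphically onto $W$.

Unique path lifting shows that distinct sections over a connected open set are disjoint, so $X_W$ is Hausdorff. It is also locally compact, locally connected, and a continuous image of the space of paths from $x_0$. Hence it is Polish, and it contains Peano continua $Z_1\subseteq Z_2\subseteq\cdots$, all containing the basepoint, whose interiors cover it.

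\begin{lemma}\label{section}
Suppose $G=\pi_1(X)$ is a non-archimedean Polish group and $W\leq G$ is open. There are a Peano continuum $Z$, a continuous homomorphism $\rho:\pi_1(Z)\to W$, an open subgroup $W'\leq W$, and a homomorphism $s:W'\to\pi_1(Z)$ such that $\rho s$ is the inclusion. Moreover, $s^{-1}(O)$ is open for every open subgroup $O\leq\pi_1(Z)$.
\end{lemma}
\begin{proof}
Choose a section $\sigma$ of $\Omega X_W\to W$ that is continuous on a dense $G_\delta$ set $D$. Let $A_k$ consist of the pairs $(g,h)$ such that $g,h,gh\in D$ and the loops $\sigma(g)\sigma(h)$ and $\sigma(gh)$ lie in $Z_k$ and are homotopic there. These sets are analytic and their union is comeager in $W^2$. So some $A_k$ is comeager in a set $aW'\times W'b$, where $W'$ is an open subgroup. Put $Z=Z_k$, and let $\rho$ be induced by $Z\to X$.

Define functions into $\pi_1(Z)$, on comeager subsets of $W'$, by
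\[\phi(x)=[\sigma(ax)],\qquad\psi(y)=[\sigma(yb)],\qquad\chi(z)=[\sigma(azb)].\]
Then $\phi(x)\psi(y)=\chi(xy)$ for comeager many $(x,y)$. We now argue as for almost additive functions \cite{dB}. Fix $w\in W'$. Comparing the pairs $(xw,y)$ and $(x,wy)$ gives
\[\phi(x)^{-1}\phi(xw)=\psi(wy)\psi(y)^{-1}\]
for comeager many $(x,y)$. By the Kuratowski--Ulam theorem there is a unique element $s(w)$ with $\phi(xw)=\phi(x)s(w)$ for comeager many $x$. Uniqueness shows that $s$ is a homomorphism. Since $\rho\phi(x)=ax$, we have $\rho s(w)=w$.

Finally, $\phi$ is continuous on a comeager set. Given $O$, the coset $\phi(x)O$ is therefore constant for comeager many $x$ in some coset $cW''$ of an open subgroup. It follows that $s(W'')\leq O$.
\end{proof}

\begin{lemma}\label{cocycle}
Let $Z$ be a Peano continuum, $G$ a non-archimedean group, $\rho:\pi_1(Z)\to G$ a continuous homomorphism, and $V\leq G$ open. There is a finite set $F\subseteq\rho(\pi_1(Z))$ with the following property. For every open $U\leq V\cap\bigcap_{f\in F}fVf^{-1}$, there is a quotient $\Pi$ of $V\langle F\rangle$, by the $U$-conjugation relations and finitely many other relations, such that $\rho$ lifts to a homomorphism $\widetilde\rho:\pi_1(Z)\to\Pi$ with $\widetilde\rho^{-1}(V)$ open.
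\end{lemma}
\begin{proof}
Evaluation shows that $V$ embeds in any such quotient. Choose $M_j,N_j,\gamma_{j,z}$ as in the proof of Lemma \ref{fg}, for the subgroup $\rho^{-1}(V)$. For a path $\alpha$ in $N_j$ from $z$ to $z'$, put $h_j(\alpha)=\rho[\gamma_{j,z}\alpha\gamma_{j,z'}^-]\in V$. For $z\in N_i\cap N_j$, put $c_{ij}(z)=\rho[\gamma_{i,z}\gamma_{j,z}^-]$. For paths in $N_i\cap N_j$ we have
\begin{equation}\label{transport}
h_i(\alpha)\,c_{ij}(z')=c_{ij}(z)\,h_j(\alpha).
\end{equation}

For $i<j$, choose finitely many disjoint Peano continua $L\subseteq N_i\cap N_j$ whose interiors cover $\overline{M_i}\cap\overline{M_j}$. Let $O_{ij}=O_{ji}$ be the union of these interiors. Pick $z_L\in L$, put $f_L=c_{ij}(z_L)$, and let $F$ be the set of all the $f_L$.

Given $U$, impose the $U$-conjugation relations. By \eqref{transport}, the group $H_L=h_i(\pi_1(L,z_L))$ lies in $V\cap f_LVf_L^{-1}$. By Lemma \ref{fg}, it is generated by $H_L\cap U$ and a finite set. So finitely many more relations ensure that $t_{f_L}^{-1}ut_{f_L}=f_L^{-1}uf_L$ for all $u\in H_L$. For $z\in L$, the element
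\[\widetilde c_{ij}(z)=h_i(\alpha)^{-1}\,t_{f_L}\,h_j(\alpha)\]
is then independent of the path $\alpha$ from $z_L$ to $z$ in $L$. Put $\widetilde c_{ji}=\widetilde c_{ij}^{\,-1}$ and $\widetilde c_{ii}=1$. The functions $\widetilde c_{ij}$ satisfy \eqref{transport} for paths in $O_{ij}$.

For distinct $i,j,k$, the element $\widetilde c_{ij}(z)\widetilde c_{jk}(z)\widetilde c_{ki}(z)$ evaluates to $1$. Its conjugacy class is constant on each component of $O_{ij}\cap O_{jk}\cap O_{ki}$. Finitely many of these components meet $\overline{M_i}\cap\overline{M_j}\cap\overline{M_k}$. So finitely many further relations make this element trivial on $M_i\cap M_j\cap M_k$. Let $\Pi$ be the resulting group.

Cut a loop into paths $\alpha_1,\dots,\alpha_r$, where $\alpha_l$ lies in $M_{j_l}$ and ends at $z_l$, and $j_1=j_r=1$. Assign to it the element
\[h_{j_1}(\alpha_1)\,\widetilde c_{j_1j_2}(z_1)\,h_{j_2}(\alpha_2)\cdots h_{j_r}(\alpha_r)\in\Pi.\]
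By \eqref{transport} and the cocycle identity, this is independent of the choices. It is unchanged by a homotopy of a subpath within one $M_j$, and hence, by subdivision, by any based homotopy. This defines the lift $\widetilde\rho$.

Conjugation by any $g\in\Pi$ agrees, on some open subgroup of $V$, with conjugation by the value of $g$ in $G$. Indeed, this holds for the generators and their inverses, and it passes to products. For a path $\gamma$ ending in $M_j$, there is $g\in\Pi$ with $\widetilde\rho[\gamma\lambda\gamma^-]=gh_j(\lambda)g^{-1}$ for all loops $\lambda$ in $M_j$ at $\gamma(1)$. This element lies in $V$ when $\lambda$ is small. So $\widetilde\rho^{-1}(V)$ is open by Corollary \ref{opencrit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}(1)]
In Lemma \ref{section}, the subgroup $\rho(\pi_1(Z))\leq W$ is open. By Lemma \ref{fg}, it is finitely generated over each of its open subgroups. So $G$ has arbitrarily small open subgroups with this property, and $G$ itself has it.

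We can therefore choose a base $G=W_0=W_1\geq W_2\geq\cdots$ of such subgroups, with $W_2$ as small as we wish, together with homomorphisms
\[W_n\xrightarrow{\ s_n\ }\pi_1(Z_n)\xrightarrow{\ \rho_n\ }W_{n-1}\]
as in Lemma \ref{section}. For $n=1$, take $Z_1=X$ and the identity maps. Choose finite sets $B_n$ satisfying Definition \ref{fpdef}(1).

Fix $n$ and apply Lemma \ref{cocycle} to $\rho_n$ and $V=W_{n+1}$. Put $F_n=F\cup B_n$, and take $U=W_m$ with $m$ large. Then $\theta=\widetilde\rho s_n:W_n\to\Pi$ is a section of evaluation. It is the identity on the open subgroup $\theta^{-1}(V)\leq V$, over which $V$ is generated by a finite set $C$.

In $V\langle F_n\rangle$, impose the relations of $\Pi$, the relations $\theta(c)=c$ for $c\in C$, and the relations $\theta(b)=t_b$ for $b\in B_n$. The natural map from $V\langle B_n\rangle$ to the resulting quotient equals evaluation followed by $\theta$. So it kills every relation, which proves Definition \ref{fpdef}(2).
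\end{proof}

\section{Realizing complete groups as fundamental groups}

Completeness is used only in the following lemma. It lets us assign values to loops that pass through infinitely many stages of a construction.

\begin{lemma}\label{extend}
Let $G$ be a complete non-archimedean Polish group. Let a metric space $X$ be the union of path-connected subspaces $x_0\in X_1\subseteq X_2\subseteq\cdots$, with compatible homomorphisms $\rho:\pi_1(X_k)\to G$. Call a path \emph{tame} if it lies in some $X_k$. Assume:
\begin{itemize}
\item[(T)] For each tame path $\gamma$ from $x_0$ and each open $V\leq G$, the point $\gamma(1)$ has arbitrarily small open neighborhoods $N$ that are connected by tame paths and satisfy $\rho[\gamma\lambda\gamma^-]\in V$ for all tame loops $\lambda$ in $N$ at $\gamma(1)$.
\end{itemize}
Then there is a continuous homomorphism $\pi_1(X)\to G$ that agrees with $\rho$ on tame loops.
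\end{lemma}
\begin{proof}
Fix a decreasing base $(V_n)$ of open subgroups. The right action on $\Delta=\bigsqcup_nV_n\backslash G$ identifies $G$ with a closed subgroup of $\Sym(\Delta)$. Let $E$ be the set of classes $[d,\gamma]$, with $d\in\Delta$ and $\gamma$ a tame path from $x_0$, under the identification
\[[d,\gamma]=[d\cdot\rho[\gamma\gamma'^-],\gamma']\quad\text{when }\gamma(1)=\gamma'(1).\]
Let $p:E\to X$ be the endpoint map. Each tame path $\delta$ induces a bijection $e\mapsto e\delta$ between the fibers over its ends.

Call an open neighborhood $N$ of $p(e)$ \textit{good} for $e$ if it is connected by tame paths and every tame loop in $N$ at $p(e)$ fixes $e$. Then $p$ maps $eN=\{e\delta\mid\delta\text{ tame in }N\}$ bijectively onto $N$. By (T), the sets $eN$ form a base of a topology for which $p$ is a local homeomorphism. Distinct points $e,e'$ of a fiber have a common good $N$, and $eN\cap e'N=\emptyset$. So $E$ is Hausdorff and lifts of paths are unique. Tame paths lift in the evident way. By subdividing a path and replacing its pieces within good neighborhoods, we obtain:
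\begin{itemize}
\item[($*$)] Given finitely many lifts of a path in an open set $N$, there is a tame path in $N$ whose lifts from the same initial points have the same terminal points.
\end{itemize}

We claim that every path $\alpha$ lifts from every initial point. As $p$ is a local homeomorphism, it suffices to extend a lift $\widetilde\alpha$ from $[0,t)$ to $[0,t]$. Fix a tame path $\gamma$ from $x_0$ to $\alpha(t)$. Choose decreasing neighborhoods $N_n$ as in (T) for the groups $V_n$, and times $t_n\uparrow t$ with $\alpha[t_n,t]\subseteq N_n$. Transport $\widetilde\alpha(t_n)$ to the fiber over $\alpha(t)$ along a tame path in $N_n$, and call the result $[d_n,\gamma]$.

By ($*$), $d_{n+1}=d_nh_n$ with $h_n\in V_n$. The products $h_1\cdots h_n$ form a left Cauchy sequence, so they converge in $G$. Hence $[d_n,\gamma]$ is eventually equal to one point $e$. For large $n$, the set $N_n$ is good for $e$ and $\widetilde\alpha(t_n)\in eN_n$. The section $eN_n$ extends the lift, proving the claim.

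Every loop at $x_0$ now induces a permutation of $\Delta$. By ($*$), this permutation lies in the closure of $G$, and so in $G$. For each $d\in\Delta$, the endpoint of the lift from $d$ is a locally constant function of the loop, because $p$ is a local homeomorphism. We obtain a continuous map $\Omega X\to G$. It respects concatenation and is constant on path components, as required.
\end{proof}

An \textit{earring} is a union of a finite or null sequence of circles that meet only in a common basepoint. In an earring, the loops that use finitely many circles are dense among all loops.

\begin{proof}[Proof of Theorem \ref{mainthm}(2)]
Fix data as in Definition \ref{fpdef}.

\smallskip\noindent\textit{Generators.} Let $(Y,x_0)$ be an earring with one circle for each pair $(n,b)$, $b\in B_n$. Let $Y_n$ be the union of $x_0$ and the circles of level at least $n$, and put $Y_0=Y_1=Y$. Apply Lemma \ref{extend} to the finite unions of circles. It gives a continuous homomorphism $\rho:\pi_1(Y)\to G$ sending the circle $(n,b)$ to $b$.

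We have $\rho(\pi_1(Y_n))=W_n$. The inclusion $\subseteq$ follows by continuity. Conversely, $W_j=\langle B_j,W_{j+1}\rangle$ for every $j$. Write a given $g\in W_n$ as a word in $B_n^{\pm1}$ and $W_{n+1}$. Rewrite each letter from $W_{n+1}$ as a word in $B_{n+1}^{\pm1}$ and $W_{n+2}$, and continue. Assign nested parameter intervals, with lengths tending to zero, to the letters being rewritten. In the limit we obtain a loop $\alpha$ in $Y_n$.

To see that $\rho[\alpha]=g$, suppose that $\rho[\alpha]g^{-1}$ lies outside an open subgroup $V$. Compare the two products letter by letter. Some letter $g'\in W_{n+1}$, with its subloop $\alpha'$ and the value $h_n\in W_n$ of the prefix before it, satisfies $h_n\rho[\alpha']g'^{-1}h_n^{-1}\notin V$. Repeating this inside $\alpha'$ gives $h_j\in W_j$ such that no conjugate $(h_n\cdots h_j)W_{j+1}(h_n\cdots h_j)^{-1}$ lies in $V$. But these prefix products converge by completeness, and the $W_j$ form a neighborhood base. This contradicts continuity of conjugation.

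We will use the following consequence.
\begin{itemize}
\item[(P)] If $Y'$ is an earring, every continuous homomorphism $\eta:\pi_1(Y')\to W_n$ equals $\rho a_*$ for a based map $a:Y'\to Y_n$.
\end{itemize}
Indeed, the values of $\eta$ on the circles tend to $1$, so they are represented by a null sequence of loops in $Y_n$. These loops define $a$, and $\eta=\rho a_*$ by density.

\smallskip\noindent\textit{Relations.} For each $n\geq1$, form $P_n$ by attaching finitely many handles to $Y_{n-1}$, as follows. For $f\in F_n$, choose a loop $\lambda_f$ in $Y_{n-1}$ of value $f$. If $f\in B_n$, use the circle $(n,f)$. By (P), there is a based map $a_f:Y_m\to Y_{n+1}$ with $\rho[a_f\circ\lambda]=f^{-1}\rho[\lambda]f$. Attach a handle imposing
\[[\lambda]=[\lambda_f\cdot(a_f\circ\lambda)\cdot\lambda_f^-],\qquad\lambda\in\Omega Y_m.\]
In each of the finitely many further relations of Definition \ref{fpdef}(2), replace $t_f$ by $\lambda_f$, and replace each letter from $W_{n+1}$ by a loop in $Y_{n+1}$ with that value. Attach a handle killing the resulting loop. The homomorphism $\rho$ respects all these relations.

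Let $K_n$ be the kernel of $\rho$ on $\pi_1(Y_n)$. We claim:
\begin{equation}\label{descent}
\text{in }\pi_1(P_n)\text{, the image of }K_n\text{ lies in the normal closure of }K_{n+1}.
\end{equation}
Let $\Lambda$ be the quotient of $\pi_1(P_n)$ by that normal closure. Since $W_{n+1}=\pi_1(Y_{n+1})/K_{n+1}$, there is a homomorphism $W_{n+1}\langle F_n\rangle\to\Lambda$ with $t_f\mapsto[\lambda_f]$. By construction and Definition \ref{fpdef}(2), it kills every relation in $W_{n+1}\langle B_n\rangle$. The group $\pi_1(Y_n)$ is the free product of $\pi_1(Y_{n+1})$ and the free group on $B_n$. So $\pi_1(Y_n)\to\Lambda$ factors through $W_{n+1}\langle B_n\rangle$, where $K_n$ is sent to relations. This proves \eqref{descent}.

\smallskip\noindent\textit{The continuum.} Glue the $P_n$ together along their subsets of $Y$, so that $P_n\cap P_l=Y_{l-1}$ for $n<l$. Give the union $X$ the quotient topology from the one-point compactification of $\bigsqcup P_n$, with infinity sent to $x_0$. The equivalence relation is closed because $Y_n$ shrinks to $x_0$. So $X$ is compact and metrizable. It is the union of a null sequence of Peano continua through $x_0$, and hence a Peano continuum. By the countable sum theorem, $\dim X\leq2$.

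Put $X_k=P_1\cup\dots\cup P_k$. By Lemma \ref{handle}, $\rho$ induces compatible continuous homomorphisms $\pi_1(X_k)\to G$. Condition (T) need only be checked for one path to each point. Near a point other than $x_0$, the space $X$ coincides with some $X_k$, so (T) holds there.

For $x_0$, enlarge $Y_k$ by short arcs in the remaining circles, and then by collars in the handles of $X_k$. This gives an open set $N'\subseteq X_k$ that strongly deformation retracts onto $Y_k$. The sets $N=N'\cup\bigcup_{l>k}P_l$ obtained in this way are open and include arbitrarily small neighborhoods of $x_0$. They are connected by tame paths. Every tame loop in $N$ at $x_0$ is homotopic, in some $X_l$, to a loop in $Y_k$, so its value lies in $W_k$. Thus (T) holds, and Lemma \ref{extend} gives a continuous surjection $\rho:\pi_1(X)\to G$.

\smallskip\noindent\textit{Injectivity.} First, every loop $\alpha$ in $X$ is homotopic to a loop in $Y$. Fix $n$ and consider the excursions of $\alpha$ into the open set $P_n\setminus Y$. All but finitely many lie in a neighborhood of $Y_{n-1}$ that deforms into $Y_{n-1}$ within $P_n$, keeping $Y_{n-1}$ fixed. Each of the others deforms into $Y_{n-1}$ relative to its endpoints, since $\pi_1(Y_{n-1})\to\pi_1(P_n)$ is onto. The homotopies for different $n$ have disjoint supports. They combine continuously because $P_n$ shrinks to $x_0$.

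Now let $[\alpha]\in K_1$. By \eqref{descent}, $\alpha$ extends to a map into $P_1$ of a disc with finitely many holes. We may take the holes to have disjoint closures in the interior of the disc. Their boundaries map to loops representing elements of $K_2$. Repeat in each hole, using $P_2$, and continue. Send the points that lie in a hole at every stage to $x_0$. Such a point has a neighborhood mapped into $\bigcup_{l\geq n}P_l$ for each $n$, so the resulting map of the disc is continuous. Therefore $\alpha$ is null-homotopic, and $\rho$ is bijective. By Proposition \ref{pettis}, it is a homeomorphism.
\end{proof}

\section{Application to locally compact and abelian groups}

\begin{proof}[Proof of Theorem \ref{lcthm}]
Suppose $G=\pi_1(X)$ is a locally compact Hausdorff group. As a continuous image of $\Omega X$, it has a countable network. Hence it is second countable, and so Polish. By the Gleason--Yamabe theorem \cite{Tao}, every neighborhood of $1$ contains a compact subgroup $K$, normal in an open subgroup $G'$, such that $G'/K$ is a Lie group. Lie groups have no small subgroups, so every sufficiently small subgroup of $G$ lies in $K$. By Proposition \ref{pettis}, $K$ is open. Thus $G$ is non-archimedean, and in particular totally disconnected.

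In the proof of Theorem \ref{mainthm}(1) we may take $W_2$ compact. Use Definition \ref{fpdef} with $n=1$, and add one relation expressing each $f\in F_1$ in terms of $W_2\cup B_1$. Together with the multiplication table of $W_2$, this presents $G$ on the compact set $W_2\cup F_1$ by relators of bounded length.

Conversely, let $G$ be second countable, totally disconnected, and compactly presented. It is complete. By van Dantzig's theorem it has a base $W_2\geq W_3\geq\cdots$ of compact open subgroups normal in $V=W_2$. Example \ref{normalex} verifies Definition \ref{fpdef} for $n\geq2$.

For $n=1$, choose a finite set $B_1=F_1$ with $G=\langle V,B_1\rangle$. A compactly presented group has a presentation with relators of bounded length on every compact generating set \cite[Section 8.A]{CH}. So the relations of some bounded length normally generate all relations in $V\langle B_1\rangle$. Let $\Pi$ be the quotient by the $W_m$-conjugation relations, for large $m$. Each $t_b$ conjugates a finite-index subgroup of $V$ onto another, so $V$ is commensurated in $\Pi$. The words of bounded length therefore lie in finitely many cosets $gV$. Each coset contains at most one element that evaluates to $1$. So finitely many further relations suffice, and Theorem \ref{mainthm}(2) applies.
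\end{proof}

\begin{proof}[Proof of Corollary \ref{indexcor}]
Let $(U_n)$ be a decreasing base of open neighborhoods of $x_0$, with local subgroups $H_n$ of countable index and trivial intersection. Their preimages in $\Omega X$ are analytic, so they are open by Proposition \ref{baire}. Every neighborhood of $1$ contains one of them. Since translations are homeomorphisms, $\pi_1(X)$ is a separable metrizable topological group with the base $(H_n)$.

A left Cauchy sequence has a subsequence with $g_{n+1}=g_n[\lambda_n]$, where $\lambda_n$ is a loop in $U_n$. This subsequence converges to $g_1[\lambda_1\lambda_2\cdots]$. So the group is Polish and complete, and Theorem \ref{mainthm}(1) applies.

Conversely, in the continuum constructed for Theorem \ref{mainthm}(2), every local subgroup contains some $W_n$, and every $W_n$ contains a local subgroup.
\end{proof}

\begin{proof}[Proof of Corollary \ref{abeliancor}]
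In an abelian group, a product of subgroups is a subgroup. So if $G=\pi_1(X)$ is abelian and Polish, Proposition \ref{pettis} gives a decreasing base $(W_n)$ of open subgroups. Then $G=\varprojlim G/W_n$, and each $G/W_n$ is finitely generated by Lemma \ref{fg}. The converse follows from Example \ref{normalex} and Theorem \ref{mainthm}(2).
\end{proof}

\section{Realizing the infinite symmetric group as a fundamental group}

Let $\Delta$ be a countably infinite set and $S=\Sym(\Delta)$. For $D\subseteq\Delta$, we regard $\Sym(D)$ as the subgroup fixing $\Delta\setminus D$ pointwise. We will assemble $S$ from finitely many complete subgroups. Generation of symmetric groups by finitely many abelian subgroups goes back to Ab\'ert \cite{Abert}, but we must also control all the relations. We use the theorem of de la Harpe and McDuff \cite{HM} that $S$ is acyclic as a discrete group. In particular, $S$ is perfect and every central extension of $S$ splits.

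Call a Polish group $H$ \textit{elementary} if it is complete and has a base of open subgroups $H=W_1\geq W_2\geq\cdots$, each normal in its predecessor with cyclic quotient. Closed subgroups and finite products of elementary groups are elementary. By Example \ref{normalex}, Theorem \ref{mainthm}(2) applies to them.

\begin{example}
Given an ordered product $\Lambda_1\times\cdots\times\Lambda_d$ of cyclic groups, its \textit{triangular group} consists of all permutations that add to each coordinate a function of the preceding coordinates. It is complete, since a pointwise limit of triangular maps is triangular, and hence bijective. Enumerate the tuples $(x_1,\dots,x_i)$, $0\leq i<d$, so that each follows its initial segments. Let $W_n$ consist of the elements whose defining functions vanish at the first $n-1$ tuples. The value at the $n$th tuple is a homomorphism from $W_n$ to a cyclic group, with kernel $W_{n+1}$. So the triangular group is elementary.
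\end{example}

Suppose $u\in\Sym(D)$ has infinitely many fixed points in $D$ and infinitely many other cycles, which are either all infinite or all of length two. Let $K(u)$ be the unrestricted product of the cyclic groups generated by these cycles. There are two conjugacy classes of such groups in $\Sym(D)$. We call their closed subgroups \textit{basic} in $\Sym(D)$. Basic subgroups are elementary.

A \textit{model} is a Peano continuum $X$ of dimension at most two with a continuous homomorphism $\rho:\pi_1(X)\to S$. A \textit{lift} of $H\leq S$ is a homomorphism $\theta:H\to\pi_1(X)$ such that $\rho\theta$ is the inclusion. It is \textit{spatial} if, for every earring $Y$ and continuous homomorphism $\eta:\pi_1(Y)\to H$, there are a map $a:Y\to X$ and a path $\gamma$ with
\[\theta\eta[\lambda]=[\gamma\cdot(a\circ\lambda)\cdot\gamma^-]\quad\text{for all }\lambda\in\Omega Y.\]
Restrictions and conjugates of spatial lifts are spatial. We enlarge models by three operations, all of which preserve existing lifts, their spatiality, and identities in $\pi_1(X)$.
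\begin{enumerate}
\item[(O1)] \textit{Add a spatial lift of an elementary closed subgroup $H$.} Join the continuum constructed for $H$ in Section 4 to $X$ by an arc. This adds $H$ as a free factor. The extended homomorphism is continuous by Corollary \ref{opencrit}, and the lift is spatial by (P).
\item[(O2)] \textit{Make two spatial lifts of an elementary subgroup $H$ equal.} Section 4 gives a continuous surjection $\eta:\pi_1(Y)\to H$ from the group of an earring. Attach the handle given by the two resulting maps and paths.
\item[(O3)] \textit{Kill one element of $\ker\rho$}, by attaching a handle.
\end{enumerate}
Operations (O2) and (O3) add no generators.

\begin{lemma}\label{symlemma}
There is a model with the following properties.
\begin{enumerate}
\item The group $\pi_1(X)$ is generated by finitely many elements and the images of spatial lifts of finitely many basic subgroups of $S$.
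\item For some infinite and coinfinite $A_1\subseteq\Delta$, the group $\Sym(A_1)$ has a lift $\theta$ that is spatial on every basic subgroup of $\Sym(A_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $A=\ZZ\times\ZZ\times\ZZ/2$ and $Q=A^4$. We call the four factors of $Q$ its \textit{registers}; each has three coordinates. Let $A_1,\dots,A_4$ be copies of $A$, let $Q_c=Q\times\{c\}$ for $c\in\ZZ/2$, and identify
\[\Delta=A_1\sqcup A_2\sqcup A_3\sqcup A_4\sqcup Q_0\sqcup Q_1.\]
Let $R_i\subseteq Q$ be the $i$th axis, where the other three registers vanish. Let $\tau_{i,c}$ be the involution exchanging $A_i$ with $R_i\times\{c\}$ in the natural way. Consider the following finite family of elementary subgroups of $S$:
\begin{enumerate}
\item[(a)] products of six triangular groups, one on each part of $\Delta$, for all orderings of the coordinates;
\item[(b)] triangular groups on $Q\times\ZZ/2$, for all orderings with $c$ last;
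\item[(c)] the groups $\langle\tau_{i,c}\rangle\times C$, where $C$ is the centralizer of $\tau_{i,c}$ in a group of type (a);
\item[(d)] the groups $\langle\tau_{i,0},\tau_{j,1}\rangle$, of order six if $i=j$ and four otherwise.
\end{enumerate}
Starting from a point, use (O1) and (O2) to obtain spatial lifts of these groups that agree on all pairwise intersections. Write $\widehat g$ for the lift of an element $g$ of their union. A triangular group is generated by its subgroups that change a single coordinate, and these are basic in $S$. So (1) holds. From now on we use only (O2), so (1) will persist.

\smallskip\noindent\textit{Step 1: lifting exchanges.} Call $R\subseteq Q$ a \textit{graph} if it projects bijectively to each register. Let $e_{i,c}(R)$ act on $Q_c$ by translating the other registers by a function of register $i$, so as to carry $R_i\times\{c\}$ onto $R\times\{c\}$. Put
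\[x_{i,c}(R)=\widehat e_{i,c}(R)\,\widehat\tau_{i,c}\,\widehat e_{i,c}(R)^{-1}.\]
This lifts the involution exchanging $A_i$ with $R\times\{c\}$.

Suppose $h$ belongs to a group of type (a) in which register $i$ comes first on $Q_c$. Suppose also that $h$ acts on that register as it does on $A_i$, and that it carries $R\times\{c\}$ to $R'\times\{c\}$ for a graph $R'$. Then $e_{i,c}(R')^{-1}he_{i,c}(R)$ lies in the same group and commutes with $\tau_{i,c}$. The groups of type (c) therefore give
\begin{equation}\label{rule}
\widehat h\,x_{i,c}(R)\,\widehat h^{-1}=x_{i,c}(R').
\end{equation}
In particular, $x_{i,c}(R)$ commutes with the lifts of all triangular permutations of $Q_{1-c}$. Using (c) and (d), we see that $x_{i,0}(R)$ commutes with $x_{j,1}(R)$ for $i\neq j$.

Fix $R$, and abbreviate $x_i=x_{i,0}(R)$ and $y_i=x_{i,1}(R)$. Let $\sigma$ be the lift of the natural exchange of $R\times\{0\}$ and $R\times\{1\}$, which lies in every group of type (b). The permutation $e_{i,0}(R)e_{i,1}(R)$ lies in groups of both types (a) and (b). Its lift conjugates the three involutions in the lift of $\langle\tau_{i,0},\tau_{i,1}\rangle$ to $x_i,y_i,\sigma$. Hence $y_i=\sigma x_i\sigma$, and for $i\neq j$ the involutions $x_i,\sigma,y_j$ satisfy
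\[(x_i\sigma)^3=(\sigma y_j)^3=(x_iy_j)^2=1.\]
These are the Coxeter relations of the symmetric group on four letters. The image of $\langle x_i,\sigma,y_j\rangle$ under $\rho$ has order $24$, so $\rho$ is injective on this group. We may therefore define
\[s_{ij}(R)=x_ix_jx_i=x_jx_ix_j=y_iy_jy_i.\]
Conjugation by this involution exchanges $x_i$ and $x_j$. By the last expression, it fixes the other $x_k$. So it permutes the elements $s_{kl}(R)$ according to the transposition $(i\,j)$. The last expression also shows that $s_{ij}(R)$ commutes with the lifts of triangular permutations of $Q_0$.

Suppose $R$ and $R'$ have the same projection to the pair of registers $i,j$. Some permutation $h$ of $Q_0$, translating the other registers by a function of these two, carries $R\times\{0\}$ to $R'\times\{0\}$. By \eqref{rule}, $\widehat h$ conjugates $s_{ij}(R)$ to $s_{ij}(R')$. It also commutes with $s_{ij}(R)$, so the two elements are equal.

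Thus every involution $u$ that exchanges two sets $A_i,A_j$ and fixes everything else has a well-defined lift $s(u)=s_{ij}(R)$. If $u,v$ involve different pairs of indices, they arise from a common graph. In that case
\begin{equation}\label{swap}
s(u)s(v)s(u)^{-1}=s(uvu^{-1}).
\end{equation}

\smallskip\noindent\textit{Step 2: a central extension.} We follow the proof of centrality for the Steinberg group \cite[Theorem 5.1]{Milnor}. Let $E$ be generated by the $s(u)$ with both indices at most $3$. On $A_1\sqcup A_2\sqcup A_3$, the group $\rho(E)$ contains all $(g,g^{-1},1)$ and $(h,1,h^{-1})$, and hence their commutators. By perfectness it contains $\Sym(A_1)$, and likewise $\Sym(A_2)$ and $\Sym(A_3)$.

By \eqref{swap}, an element of $E\cap\ker\rho$ commutes with every $s(v)$ that involves the index $4$. These elements generate a group containing $E$. So $E\to\rho(E)$ is a central extension. It splits over $\Sym(A_1)$, giving a lift $\theta:\Sym(A_1)\to E$.

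\smallskip\noindent\textit{Step 3: spatiality.} Let $T$ be a triangular group on $A$. For $k\in T$, let $k_i$ denote $k$ acting on $A_i$, and let $k'$ denote $k$ acting on the first register of $Q_0$. Formula \eqref{rule} applies to $h=k_1k'$, with $c=0$ and every $i$. Since $\widehat{k'}$ commutes with all $s(u)$, we get
\[\widehat k_1\,s(u)\,\widehat k_1^{-1}=s(k_1uk_1^{-1}).\]
For $j=2,3$, let $u_j$ be the natural exchange of $A_1$ and $A_j$. By (O2), we can arrange that $s(u_j)\widehat k_1s(u_j)=\widehat k_j$ for all $k\in T$. Then $\widehat k_1\widehat k_j^{-1}\in E$.

Commutators in $E$ depend only on images under $\rho$. Moreover, the preimages in $E$ of $\Sym(A_1)$, $\Sym(A_2)$, $\Sym(A_3)$ commute with one another, since these groups commute and are perfect. For $k,l\in T$ it follows that
\[[\widehat k_1,\widehat l_1]=[\widehat k_1\widehat k_2^{-1},\ \widehat l_1\widehat l_3^{-1}]=[\theta(k_1),\theta(l_1)].\]
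So $\theta$ agrees with a spatial lift on $[T,T]$.

Do this for two orderings of the coordinates of $A$: each begins with a copy of $\ZZ$, one ends with $\ZZ$, and the other ends with $\ZZ/2$. Every function of the first two coordinates, with values in the last factor, has the form $g(x+1,y)-g(x,y)$. Hence every element of $T$ that changes only the last coordinate is a commutator with the shift of the first. Those supported on $x\geq0$ form a group $K(u)$, and the two orderings give the two conjugacy classes. This proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{symthm}]
Consider the simplicial complex whose vertices are the injections $\NN\to\Delta$ with coinfinite image. Finitely many vertices span a simplex if their images are disjoint and have coinfinite union. The group $S$ acts transitively on the ordered simplices of each dimension.

This complex is simply connected. Given simplices $\kappa_1,\dots,\kappa_r$, choose disjoint infinite sets $D_i$ such that $D_i$ misses the images of the vertices of $\kappa_i$. Let $w_i$ be a vertex whose image is a coinfinite subset of $D_i$. Any non-empty collection of the $w_i$ spans a simplex together with the vertices common to the corresponding $\kappa_i$. Applied to two vertices, this gives a path between them. Applied to the edges of a closed edge path, it deforms the path into the simplex spanned by the $w_i$.

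Take the model of Lemma \ref{symlemma}. Let $v$ enumerate $\Delta\setminus A_1$, let $v'$ be an adjacent vertex, and put $D=A_1\setminus v'(\NN)$. Let $t$ exchange $v(n)$ and $v'(n)$ for all $n$ and fix $D$. The stabilizers of $v$ and of the edge $\{v,v'\}$ are $\Sym(A_1)$ and $\Sym(D)\times\langle t\rangle$. Brown's presentation theorem \cite[Theorem 1]{Brown} says that $S$ is the amalgam of these groups over $\Sym(D)$, with one additional relator $r$ for the single orbit of triangles:
\begin{equation}\label{presentation}
S=\langle\,\Sym(A_1),\,t\mid t^2,\ [t,g]\ (g\in\Sym(D)),\ r\,\rangle.
\end{equation}

Add a lift of $\langle t\rangle$ by (O1), with generator $\widehat t$. Now $\rho$ is onto. By Lemma \ref{symlemma}(1), $S$ is generated by finitely many basic subgroups and finitely many elements. Hence the same is true of $\Sym(D)$. On each basic subgroup of $\Sym(D)$, both $\theta$ and its conjugate by $\widehat t$ are spatial lifts. So finitely many operations (O2) and (O3) make $\widehat t$ commute with $\theta(\Sym(D))$ and kill the word $r$. By \eqref{presentation}, $\theta$ now extends to a lift $\Theta:S\to\pi_1(X)$.

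Every basic subgroup of $S$ is conjugate to a basic subgroup of $\Sym(A_1)$, so $\Theta$ is spatial on it. By (O2), make $\Theta$ agree with each of the finitely many lifts in Lemma \ref{symlemma}(1). By (O3), impose $w=\Theta\rho(w)$ for each of the finitely many remaining generators $w$. Then $\Theta$ is onto, so $\rho:\pi_1(X)\to S$ is bijective. It is a homeomorphism by Proposition \ref{pettis}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Abert} M.~Ab\'ert, \emph{Symmetric groups as products of abelian subgroups}, Bull. London Math. Soc. 34 (2002) 451--456.

\bibitem{BB} T.~Banakh, J.~Brazas, \emph{Realizing spaces as path-component spaces}, arXiv:1803.08556.

\bibitem{Semi} J.~Brazas, \emph{Semicoverings: a generalization of covering space theory}, Homology Homotopy Appl. 14 (2012) 33--63.

\bibitem{BF} J.~Brazas, P.~Fabel, \emph{On fundamental groups with the quotient topology}, J. Homotopy Relat. Struct. 10 (2015) 71--91.

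\bibitem{Brown} K.S.~Brown, \emph{Presentations for groups acting on simply-connected complexes}, J. Pure Appl. Algebra 32 (1984) 1--10.

\bibitem{dB} N.G.~de Bruijn, \emph{On almost additive functions}, Colloq. Math. 15 (1966) 59--63.

\bibitem{CC} J.W.~Cannon, G.R.~Conner, \emph{On the fundamental groups of one-dimensional spaces}, Topology Appl. 153 (2006) 2648--2672.

\bibitem{CW} I.~Castellano, Th.~Weigel, \emph{Rational discrete cohomology for totally disconnected locally compact groups}, J. Algebra 453 (2016) 101--159.

\bibitem{CH} Y.~Cornulier, P.~de la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics 25, 2016.

\bibitem{Corson} S.M.~Corson, \emph{On definable subgroups of the fundamental group}, arXiv:1610.00145.

\bibitem{Dr} A.N.~Dranishnikov, \emph{On free actions of zero-dimensional compact groups}, Math. USSR-Izv. 32 (1989) 217--232.

\bibitem{Felt} J.E.~Felt, \emph{Homotopy groups of compact Hausdorff spaces with trivial shape}, Proc. Amer. Math. Soc. 44 (1974) 500--504.

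\bibitem{FZ} H.~Fischer, A.~Zastrow, \emph{A core-free semicovering of the Hawaiian Earring}, Topology Appl. 160 (2013) 1957--1967.

\bibitem{HM} P.~de la Harpe, D.~McDuff, \emph{Acyclic groups of automorphisms}, Comment. Math. Helv. 58 (1983) 48--71.

\bibitem{Kechris} A.S.~Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem{Milnor} J.~Milnor, \emph{Introduction to algebraic $K$-theory}, Princeton University Press, 1971.

\bibitem{Nadler} S.B.~Nadler, Jr., \emph{Continuum theory: an introduction}, Marcel Dekker, 1992.

\bibitem{Paw} J.~Pawlikowski, \emph{The fundamental group of a compact metric space}, Proc. Amer. Math. Soc. 126 (1998) 3083--3087.

\bibitem{Shelah} S.~Shelah, \emph{Can the fundamental (homotopy) group of a space be the rationals?}, Proc. Amer. Math. Soc. 103 (1988) 627--632.

\bibitem{Tao} T.~Tao, \emph{Hilbert's fifth problem and related topics}, American Mathematical Society, 2014.

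\bibitem{Virk} \v{Z}.~Virk, \emph{Realizations of countable groups as fundamental groups of compacta}, Mediterr. J. Math. 10 (2013) 1573--1589.

\bibitem{Wu} F.~Wu, \emph{Fundamental groups and descriptive set theory}, arXiv:2512.02355.

\end{thebibliography}
\end{document}
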